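# Ballistic spreading at bounded energy in the quantum incommensurate standard map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a quantum particle kicked by a potential with incommensurate spatial harmonics. Simulations of Ermann and Shepelyansky indicate that at weak kicks this map is localized in momentum and delocalized in space, and these authors left the proof open. We prove both properties for almost every kick period and set of wave vectors, and almost all sufficiently small amplitudes. For every smooth, rapidly decaying wave packet, all moments of momentum stay bounded for all times, while the width in space grows linearly with a nonzero asymptotic speed. The entire quasienergy spectrum is absolutely continuous. The result holds for any number of harmonics and in any space dimension.

## I. Introduction

Kicked maps provide the simplest setting in which chaotic dynamics can be compared with quantum evolution. The basic example is the Chirikov standard map $\bar p=p+K\sin x$, $\bar x=x+\bar p$ [1]. Quantization suppresses its diffusion in momentum [2], an effect related to Anderson localization [3]. Bourgain proved this suppression for weak kicks and most parameter values [4]. Recently, localization at all couplings was established for nearest-neighbor chains with quadratic phases [5,6]. These theorems concern a one-dimensional lattice, which corresponds to a kick periodic in $x$.

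Ermann and Shepelyansky [7] removed this periodicity and introduced the incommensurate standard map, whose quantum version is

$$\bar\psi=e^{-i(k_1\cos x+k_2\cos\nu x)}\,e^{-iTp^2/2}\,\psi,\qquad p=-i\partial_x,\quad x\in\mathbb R .\tag{1}$$

They also considered three harmonics. At small amplitudes their simulations show localization in momentum and, for the map (1), spreading in space. They posed the rigorous justification as an open problem. Related kicked and quasicrystalline optical lattices have been realized with cold atoms [8,9].

For a weak static quasiperiodic potential on the line, the spectrum is absolutely continuous [10] and transport is ballistic [11]. In higher dimensions, ballistic transport is known at high energy [12]. The kicked problem has no perturbative high-energy region, since $Tp^2/2$ matters only modulo $2\pi$ and arbitrarily distant momenta resonate. The localization theorems on $\mathbb Z^d$ of Refs. [13–15] treat phases linear in the site index. The phase in (1) is quadratic. It is also nongeneric, since its quadratic form has rank one and its linear part is tied to that form.

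Here we solve the weak-kick problem for almost all parameters. We also determine the spectral type and the law of spreading, for any number of harmonics and any space dimension. To our knowledge, no such theorem was available for an incommensurate kick.

The use of Cartan's estimate for a Schur complement comes from Refs. [4,13]. The construction of resonance-free annuli by excluding frequencies comes from Refs. [14,15]. The passage from dual localization to an asymptotic velocity follows ideas of Refs. [16,17]. The new steps are a resonance estimate along all analytic parameter curves with convex phases, an elimination of resonances that loses one dimension at a time, and a proof that no quasienergy band is flat.

Section II gives the model and the result. Resonances are analyzed in Section III, momentum localization in Section IV and spatial delocalization in Section V. Section VI contains the discussion.

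## II. Quantum map evolution

Let $x\in\mathbb R^D$ and fix real-analytic functions $f_1,\dots,f_m:\mathbb T^d\to\mathbb R$. The kick potential $V(x)$ is the function $k_1f_1+\dots+k_mf_m$ evaluated at $(\nu_1\cdot x,\dots,\nu_d\cdot x)$. After rescaling $x$ by $\sqrt{T/2}$, the map becomes

$$U=e^{-iV}e^{-ip^2}\quad\text{on }L^2(\mathbb R^D),$$

and the wave vectors are the columns of the $D\times d$ matrix $w=\sqrt{T/2}\,(\nu_1,\dots,\nu_d)$.

A plane wave of momentum $b$ is coupled only to the momenta $P_n=b+wn$, $n\in\mathbb Z^d$. On this lattice the map acts as $U_b=W\,\mathrm{diag}(e^{-iP_n^2})$, where $W$ is convolution with the Fourier coefficients of $e^{-i(k_1f_1+\dots+k_mf_m)}$. Thus

$$\widehat{U^t\psi}(b)=\sum_nU_b^t(0,n)\,\hat\psi(b+wn),\qquad U_{b+wy}(n,n')=U_b(n+y,n'+y).\tag{2}$$

**Theorem.** *For Lebesgue-almost every $w$ there is $k_*(w)>0$ such that the following statements hold for almost every $k=(k_1,\dots,k_m)$ with $|k|<k_*(w)$. In them $\psi$ is any nonzero Schwartz function.*

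*(a) For almost every $b$, the operator $U_b$ has a complete set of exponentially decaying eigenvectors.*

*(b) For every $q>0$, $\ \sup_t\||p|^qU^t\psi\|<\infty$.*

*(c) The spectrum of $U$ is purely absolutely continuous. The probability of finding the particle in any bounded region tends to zero.*

*(d) For each coordinate $x_\alpha$, the limit $\lim_{t\to\infty}t^{-1}\|x_\alpha U^t\psi\|$ exists and is finite and strictly positive.*

*In any bounded set of matrices $w$, the part where $k_*(w)<\varepsilon$ has measure $O(1/|\ln\varepsilon|)$ as $\varepsilon\to0$.*

For the map (1) we have $w=\sqrt{T/2}\,(1,\nu)$, so the theorem applies to almost every pair $(T,\nu)$. The three-harmonic model is covered in the same way.

## III. Resonances on the momentum lattice

We use the maximum norm for sites and parameters, and $B(n,R)$ is the lattice cube $|y-n|\le R$. Fix an integer $A\ge1$ and restrict $w$ to $\mathcal W=\{w:|wy|\le A|y|\text{ for all }y\}\subset\mathbb R^l$, where $l=Dd$. For a row vector $g$ and a matrix $M$, put

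$$\|g\|_{n,\alpha}=\sum_y|g(y)|e^{\alpha|y-n|},\qquad \|M\|_\alpha=\sup_n\|M(n,\cdot)\|_{n,\alpha}.$$

The matrix norm is submultiplicative. Write $k=\varepsilon\xi$. By analyticity there is $0<\gamma\le1/4$ such that $W$ is holomorphic in $\xi$ and $\|W-1\|_{3\gamma}\le C\varepsilon$ for complex $|\xi|\le5$.

The scales are

$$N_j=N_0^{a^j},\qquad \gamma_j=\gamma(1+2^{-j}),\qquad \eta_j=e^{-4N_j},\qquad \zeta_j=e^{-5N_{j-1}},$$

and we set $j_0=d+m+5$ and $\varepsilon=e^{-2N_{j_0}}$. Constants $C,c$ depend on $A$ and on the model, but not on $a$, $N_0$ or $j$. The integer $a\ge2$ is fixed in Lemma 3. The integer $N_0$ is then taken large. In particular, any fixed power of $N_j$ is negligible compared with $e^{cN_j}$.

We enlarge the parameter set to $z=(w,b,E,\theta,\xi)$, with $E\in\mathbb R$ and $\theta\in\mathbb R^d$, and define

$$H(z)=\mathrm{diag}(e^{i\Phi_y})-W,\qquad \Phi_y=E+\theta\cdot y+P_y^2 .$$

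For $\theta=0$, the equation $U_b\varphi=e^{iE}\varphi$ says that $H$ annihilates the vector $e^{-iP_y^2}\varphi(y)$. The parameter $b$, and any translation of the lattice, can be absorbed into $(E,\theta)\in[0,2\pi]^{d+1}$.

We measure resonance at a site by how well $H$ can be inverted locally. Let $\mu_j(y)=c_d(1+|y|)^de^{\gamma_j|y|}$, with $c_d^2=10^4\sum_y(1+|y|)^{-2d}$. For real $z$ define

$$J_j(n;z)^2=\min_{\operatorname{supp}g\subset B(n,N_j)}\Big\{e^{-2N_j}\|g\|_2^2+\sum_y\mu_j(y-n)^2\,|(gH-\delta_n)(y)|^2\Big\}.\tag{3}$$

This quantity has three elementary properties.

- **(J1)** $J_{j+1}\le J_j$, because the allowed support grows and the weights decrease.
- **(J2)** If $J_j(n)\le10$, the minimizer satisfies $\|g\|_{n,3\gamma}\le e^{2N_j}$ and $\|gH-\delta_n\|_{n,\gamma_j}\le1/10$, by the Cauchy–Schwarz inequality.
- **(J3)** If $J_j(n)\le10$, and $\xi$ and the phases on $B(n,N_j)$ change by at most $e^{-3N_j}$, then $J_j(n)$ increases by at most $1/2$. This follows by keeping the same $g$ and using $\mu_j(y)\le Ce^{3\gamma|y|}$.

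A *$q$-chart* is a map $u\mapsto z=\chi(u)$, holomorphic near the polydisc $|u|\le2$ in $\mathbb C^q$, real for real $u$, and satisfying $|\chi(u)-\chi(0)|\le1$ on that polydisc. Distance to a chart means distance to $\chi([-1,1]^q)$.

- **(J4)** Suppose that $|\xi|\le4$ and $|z|\le CL$ on a chart, and that $|n|,N_j\le L$. Then there is a real polynomial $G(u)$ of degree at most $L^C$ such that, on $[-3/2,3/2]^q$, we have $G>0$ where $J_j(n)\ge2$ and $G<0$ where $J_j(n)\le1$.

Indeed, (3) is the squared distance from a vector to a finite-dimensional span. Hence $J_j^2=\Delta_1/\Delta_0$ is a ratio of Gram determinants, with $\Delta_0\ge\exp[-2N_j(2N_j+1)^d]$. In particular $J_j$ is continuous. The function $\Delta_1-2\Delta_0=(J_j^2-2)\Delta_0$ extends holomorphically to $|u|\le2$ and is bounded there by $\exp(L^C)$. Its Taylor polynomial of degree $L^{C'}$ therefore approximates it on $|u|\le3/2$ to within half the lower bound for $\Delta_0$. This proves (J4).

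We call a site $n$ *$(j,\tau)$-screened* if there is $R\ge N_{j-1}$ with $R^{d+4}\le N_j/2$ such that

$$J_{j-2}(y)\le\tau\qquad\text{for }R<|y-n|\le R^{d+4}.$$

Let $\Omega_j$ be the set of $w\in\mathcal W$ for which every site is $(j',3)$-screened, for all $j_0<j'\le j$, all real $b,E,\theta$ and all real $|\xi|\le1$. It suffices to test the origin with $b=0$. The sets $\Omega_j$ are closed and decreasing, with $\Omega_j=\mathcal W$ for $j\le j_0$. Put $\Omega=\bigcap_j\Omega_j$.

We first show that screening makes resonances narrow along any curve with convex phases.

**Lemma 1.** *Let $j\ge2$. Let $z(s)$ be holomorphic for $|s|\le1$ and real for real $s$, with $|\xi(s)|\le4$. Suppose that for $y,y'\in B(n,2N_j)$*

$$|\Phi_y''(s)-2|\le1,\qquad|\Phi_y'(0)-\Phi_{y'}'(0)|\le N_0|y-y'|,\tag{4}$$

*and that at $s=0$ these sites are $(j',4)$-screened for $j_0<j'\le j$. Put $\beta_n=1+|\Phi_n'(0)|$. Then*

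$$\operatorname{mes}\{s\in\mathbb R:\ |s|\le\eta_{j-2}/\beta_n,\ J_j(n;z(s))>1\}\le\zeta_j/\beta_n .\tag{5}$$

*Proof.* Put $\rho=\eta_{j-2}/\beta_n$. For $j\le j_0$, the choice $g=\delta_n/(e^{i\Phi_n}-1)$ gives $J_j(n)\le1$ whenever $|e^{i\Phi_n}-1|\ge2e^{-N_j}$. On $[-\rho,\rho]$ the phase varies by less than one. If $\beta_n\le3$ we use $\Phi_n''\ge1$, and otherwise we use $|\Phi_n'|\ge\beta_n/2$. In both cases the excluded measure is at most $Ce^{-N_j/2}/\beta_n$, which gives (5).

Now let $j>j_0$, and assume the lemma at level $j-1$. Take $R$ from the screening of $n$. Split $\Lambda=B(n,R^{d+4})$ into the core $\mathcal C=B(n,R)$ and the annulus $\mathcal A$.

By (4), $N_j^{-2}\le\beta_y/\beta_n\le N_j^2$ on $B(n,N_j)$. The induction hypothesis therefore covers $[-\rho,\rho]$ for every core site. The total excluded measure is at most $CN_j^{d+2}\zeta_{j-1}/\beta_n<\rho$. Hence there is $s_1\in[-\rho,\rho]$ at which $J_{j-1}\le1$ on all of $\mathcal C$.

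For $y\in\mathcal C$, let $g_y$ be the minimizer at level $j-1$ and $s=s_1$. For $y\in\mathcal A$, let it be the minimizer at level $j-2$ and $s=0$. Let $M(s)$ be the $\Lambda\times\Lambda$ matrix whose rows are $g_yH(z(s))$ restricted to $\Lambda$. Put $\alpha=\gamma_{j-1}$.

For complex $|s|\le20\rho$, the relevant phases and $\xi$ move by at most $CN_j^2\eta_{j-2}$. By (J2), throughout this disc,

$$\|g_yH-\delta_y\|_{y,\alpha}\le\tfrac15\quad(y\in\mathcal A),\qquad\|g_yH\|_{y,\alpha}\le Ce^{2R}\quad(y\in\mathcal C).$$

Thus $\|M_{\mathcal{AA}}^{-1}\|_\alpha\le2$, and the Schur complement

$$S=M_{\mathcal{CC}}-M_{\mathcal{CA}}M_{\mathcal{AA}}^{-1}M_{\mathcal{AC}}$$

is holomorphic with $\|S\|_\alpha\le e^{3R}$. At $s_1$ we have $\|M-1\|_\alpha\le1/5$, so $\|S(s_1)^{-1}\|_\alpha\le2$. Consequently $F=\det S$ satisfies $|F|\le e^X$ on the disc and $|F(s_1)|\ge e^{-X}$, where $X=3R\,\#\mathcal C\le CR^{d+1}$.

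For any holomorphic function with these bounds, Cartan's estimate [18] gives

$$\operatorname{mes}\{s\in[-\rho,\rho]:|F(s)|<e^{-Y}\}\le C\rho\,e^{-cY/X}.$$

With $Y=R^{d+3}$, the right side is at most $C\rho e^{-cR^2}\le\zeta_j/\beta_n$. For the remaining $s$, Cramer's rule and block inversion give $\|M^{-1}\|_\alpha\le e^{3Y}$.

Take $g=\sum_yM^{-1}(n,y)g_y$. It is supported in $B(n,N_j)$ and has $\|g\|_2\le e^{4Y}$. The remainder $gH-\delta_n$ vanishes on $\Lambda$, and its $\|\cdot\|_{n,\alpha}$ norm is at most $e^{4Y}$. The radius of $\Lambda$ is $RY\le N_j/2$, and $(\alpha-\gamma_j)R=\gamma2^{-j}R\ge10$. Therefore

$$J_j(n)\le e^{4Y-N_j}+C(RY)^de^{-6Y}\le1 .\qquad\square$$

For a chart $\chi$ and $0<\kappa<1$, consider the points of $[-1,1]^q$ at which the differential of its $w$-component has no right inverse of norm at most $1/\kappa$. Let $\mathcal E(\chi,\kappa)\subset\mathbb R^l$ be the closed $\kappa$-neighborhood of the corresponding values of $w$.

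We use Yomdin's quantitative Sard theorem [19]. For a map from a bounded $q$-dimensional cube to $\mathbb R^l$ with bounded $C^{2q}$ norm, it covers the image of the set where the $l$-th singular value is $O(\kappa)$ by $C\kappa^{1/2-l}$ balls of radius $\kappa$. Hence

$$\operatorname{mes}\mathcal E(\chi,\kappa)\le C\kappa^{1/2}.\tag{6}$$

If $q<l$, the set $\mathcal E$ is a neighborhood of the whole $w$-image, and (6) follows from the Lipschitz bound.

The next lemma says that a resonance at a distant site costs one dimension.

**Lemma 2.** *Let $\chi$ be a $q$-chart, $j\ge2$ and $\max(\kappa^{-5},N_j^2)\le|n|\le e^{N_j/10}$. Consider the real points $z$ within $\eta_j$ of $\chi$ for which*

$$w\in\Omega_j\setminus\mathcal E(\chi,\kappa),\quad|\xi|\le1,\quad(E,\theta)\in[0,2\pi]^{d+1},\quad|b|\le2A|n|,\quad J_j(n;z)>3 .$$

*If $q<l$ there are no such points. Otherwise they all lie within $\eta_{j-1}$ of a union of at most $|n|^C$ charts of dimension $q-1$.*

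*Proof.* Let $z$ be such a point, with $|z-\chi(u_0)|\le\eta_j$ and $u_0\in[-1,1]^q$. Since $\eta_j\le\kappa$, the differential of the $w$-component at $u_0$ has a real right inverse of norm at most $1/\kappa$. In particular $q\ge l$.

For $|y|\le2|n|$, the phases at $z$ and at $\chi(u_0)$ differ by at most $C|n|^2\eta_j\le e^{-3N_j}$. By (J3), at $\chi(u_0)$ we have $J_j(n)>2$, and the screening hypothesis of Lemma 1 holds.

Let $\mathbf e=(1,0,\dots,0)\in\mathbb R^D$, and define the matrix $\dot w$ by $\dot wy=\mathbf e\,(n\cdot y)/(n\cdot n)$. Apply the holomorphic inverse function theorem on the range of the right inverse. Second derivatives of $\chi$ are bounded, so the local inverse exists on a ball of radius $c\kappa^2$ in $w$. This gives a curve $z(s)=\chi(u(s))$, real for real $s$, with $u(0)=u_0$ and

$$w(s)=w(0)+s\dot w,\qquad|s|\le c\kappa^2|n| .$$

Since $\kappa^2|n|\ge|n|^{3/5}$, Cauchy's estimates give $|u'|,|z'|\le C|n|^{-3/5}$ and $|z''|\le C|n|^{-6/5}$ for $|s|\le1$. On $B(n,2N_j)$ we have $P_y=O(|n|)$ and $P_y'=b'+\dot wy=\mathbf e+O(|n|^{-1/2})$. Hence

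$$\Phi_y''=E''+\theta''\cdot y+2P_y'\cdot P_y'+2P_y\cdot b''=2+O(|n|^{-1/5}),$$

$$\nabla_y\Phi_y'=\theta'+2w^{\mathsf T}P_y'+2\dot w^{\mathsf T}P_y=O(1).$$

So (4) holds, and Lemma 1 supplies a real $s$ with $|s|\le\zeta_j$ and $J_j(n;z(s))\le1$.

Take the polynomial $G$ of (J4), with $L=|n|$. It does not depend on the point $z$, and it changes sign between $u_0$ and $u(s)$. Thus $u_0$ lies within $\zeta_j$ of the set $Z=\{G=0\}\cap[-3/2,3/2]^q$, whose dimension is at most $q-1$.

We now use the theorem of Binyamini and Novikov [20]. It states that a $\mu$-dimensional semialgebraic subset of $[0,1]^q$, defined by polynomials whose degrees sum to $L$, is covered by $\mathrm{poly}_q(L)\,r^\mu$ maps $\phi$ from $(0,1)^\mu$ into the set, with $|\partial^\alpha\phi|\le\alpha!$ for all orders up to $r$.

Apply it to a rescaled copy of $Z$ with $r=N_j$, adding dummy variables if $\mu<q-1$. Divide each domain into a fixed number of small cubes. On each cube, replace $\phi$ by its Taylor polynomial of degree $r-1$ at the center, and rescale the cube to $[-1,1]^{q-1}$. If the cubes are small enough, the error is at most $e^{-r}$, and the polynomial varies by at most a prescribed small constant on the complex polydisc of radius two. Its composition with $\chi$ is then a chart. There are at most $|n|^C$ of these charts, and the distance from $z$ to their union is at most $\eta_j+C\zeta_j+Ce^{-N_j}\le\eta_{j-1}$. $\square$

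There are only finitely many parameters, so resonances cannot occupy many widely separated annuli.

**Lemma 3.** *For a suitable $a$, $\ \operatorname{mes}(\mathcal W\setminus\Omega)\le C/N_{j_0}=2C/|\ln\varepsilon|$.*

*Proof.* Fix $j>j_0$ and put $b=0$. Cover the range of $(w,E,\theta,\xi)$ by $\mathcal N_0\le C$ affine charts of dimension $l+d+m+1$.

We perform steps $i=1,\dots,d+m+3$. Given at most $\mathcal N_{i-1}$ charts, put

$$\kappa_i=(\mathcal N_{i-1}N_{j-1})^{-2},\qquad R_i=\kappa_i^{-5}.$$

Discard the sets $\mathcal E(\chi,\kappa_i)$ of these charts. By (6), their total measure is at most $C/N_{j-1}$. Then apply Lemma 2, at level $j-1-i\ge2$, to each chart and each site with $R_i<|n|\le R_i^{d+4}$. This gives at most $\mathcal N_i=R_i^C$ new charts.

The number of steps is fixed, so $R_i^{d+4}\le N_{j-1}^{C_1}$ with $C_1$ independent of $a$. Choose $a\ge C_1+1$. Then every $R_i$ is an admissible screening radius, and the size conditions of Lemma 2 hold.

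Suppose that $w\in\Omega_{j-1}\setminus\Omega_j$ has not been discarded. For some $(E,\theta,\xi)$, each of these annuli contains a site with $J_{j-2}>3$. By (J1), the same inequality holds at all lower levels. The point $z$ therefore satisfies the hypotheses of Lemma 2 at every step. At the last step the charts have dimension $l-1$, which is impossible. Hence $\operatorname{mes}(\Omega_{j-1}\setminus\Omega_j)\le C/N_{j-1}$, and summation over $j$ completes the proof. $\square$

## IV. Localization in momentum

From now on $\theta=0$. Let $\mathcal B_j$ be the set of $b$ with $|b|\le N_j^2$ for which there exist $E$ and $n$ such that

$$N_j^{C_2}\le|n|\le N_{j+2}^{C_2},\qquad J_j(0)>3,\qquad J_j(n)>3 .$$

Here $C_2$ is a large constant, and $\mathcal B_j$ depends on $w$ and $\xi$.

**Lemma 4.** *For every real $|\xi|\le1$ and almost every $w\in\Omega$,*

$$\operatorname{mes}\mathcal B_j\le e^{-N_{j-2}}\quad\text{for all large }j.\tag{7}$$

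*Proof.* Fix $n_1$ with $|n_1|=N_j^2$ and replace $b$ by $b-wn_1$. This preserves measure in $(w,b)$ and moves the two resonances to $n_1$ and $n_1+n$.

Cover the new range of $(w,b,E)$ by $CN_j^{2D}$ charts $\chi(0)+u/2$ of dimension $l+D+1$. For these charts $\mathcal E(\chi,1/2)$ is empty. Lemma 2, at level $j$ and site $n_1$, leaves at most $\mathcal N=N_j^C$ charts of dimension $l+D$.

Put $\kappa=(\mathcal NN_j)^{-2}$ and discard the corresponding sets $\mathcal E$, of total measure at most $C/N_j$. For $C_2$ large, Lemma 2 applies at level $j-1$ to every site $n_1+n$. The remaining doubly resonant points lie within $\eta_{j-2}$ of at most $N_{j+2}^C$ charts of dimension $l+D-1$.

Their projection to $(w,b)\in\mathbb R^{l+D}$ has measure at most $N_{j+2}^C\eta_{j-2}\le e^{-2N_{j-2}}$. By Chebyshev's inequality, the bound in (7) fails on a set of $w\in\Omega$ of measure at most $C/N_j+e^{-N_{j-2}}$. The Borel–Cantelli lemma finishes the proof. $\square$

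Condition (7) is Borel in $(w,\xi)$. By Fubini's theorem, for almost every $w\in\Omega$ it holds for almost every $|k|\le\varepsilon$. Define $k_*(w)$ as the supremum of $\varepsilon$ over the countably many pairs $(A,N_0)$ for which $w$ lies in $\Omega$ and has this property. Consecutive values of $N_0$ give comparable values of $|\ln\varepsilon|$. Lemma 3 therefore yields $k_*>0$ almost everywhere, together with the last assertion of the theorem.

It remains to prove (a)–(d) for fixed $w\in\Omega$ and $\xi$ satisfying (7). Constants may now depend on all fixed parameters.

Let $\varphi\ne0$ be a polynomially bounded solution of $U_b\varphi=e^{iE}\varphi$, and put

$$\mathcal S=\{y:J_j(y)>3\text{ for all }j\}.$$

If $y\notin\mathcal S$, (J2) gives $|\varphi(y)|\le\frac1{10}\sup_{y'}e^{-\gamma|y-y'|}|\varphi(y')|$. For any $n$, the maximum over $y$ of $e^{-\gamma|n-y|}|\varphi(y)|$ must therefore be attained in $\mathcal S$. Thus $\mathcal S$ is nonempty and

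$$|\varphi(n)|\le\sup_{y\in\mathcal S}e^{-\gamma|n-y|}|\varphi(y)| .\tag{8}$$

By (7), for almost every $b$ each point $b+wy$ belongs to only finitely many $\mathcal B_j$. Given one site of $\mathcal S$, all sufficiently distant sites are then excluded from $\mathcal S$. So $\mathcal S$ is finite. By (8), $\varphi$ decays at rate $\gamma$, and the eigenspace is finite-dimensional.

Completeness follows from Schnol's argument. Let $\varrho_{yn}$ be the matrix elements of the spectral measure of $U_b$, and let $\varrho=\sum_y(1+|y|)^{-2d}\varrho_{yy}$. For $\varrho$-almost every spectral value, the vectors $y\mapsto d\varrho_{yn}/d\varrho$ are polynomially bounded solutions, and they are not all zero. Hence $\varrho$ is carried by the eigenvalues. This proves (a).

Let $\Pi_\lambda$ be the eigenprojections of $U_b$, and put $Q_b(y,n)=\sum_\lambda|\Pi_\lambda(y,n)|\le1$. We claim that for some $\sigma>0$

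$$\int_{|b|\le|n|^\sigma}Q_b(0,n)\,db\le Ce^{-|n|^\sigma}.\tag{9}$$

We sum over eigenvectors as in Ref. [21]. For large $n$, choose $j$ with $2N_j^{C_2}\le|n|<2N_{j+1}^{C_2}$. Consider $|b|\le N_j$ such that $b+wy\notin\mathcal B_j$ for all $|y|\le N_j$. This excludes a measure of at most $CN_j^de^{-N_{j-2}}$. For the remaining $b$ and every eigenvalue, $\mathcal S$ misses $B(0,N_j)$ or $B(n,N_j)$.

Put $\omega_\varphi^2=\sum_y(1+|y|)^{-2d}|\varphi(y)|^2$, so that $|\varphi(y)|\le\omega_\varphi(1+|y|)^d$. Then (8) gives

$$|\varphi(0)\varphi(n)|\le C\omega_\varphi^2\,|n|^de^{-\gamma N_j/2}.$$

The sum of $\omega_\varphi^2$ over an orthonormal eigenbasis equals $\sum_y(1+|y|)^{-2d}<\infty$. Since $N_{j-2}$ exceeds a fixed positive power of $|n|$, (9) follows.

Let $\mathcal D$ be the space of functions $F$ with $(1+|b|)^qF\in L^r$ for all $q$ and all $2\le r<\infty$. Define

$$(\mathcal QF)(b)=\sum_nQ_b(0,n)\,|F(b+wn)| .$$

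Then $\mathcal Q$ maps $\mathcal D$ into itself. To see this, substitute $b'=b+wn$ in the $n$-th term, which becomes $Q_{b'}(0,-n)|F(b')|$. For $|b'|\le|n|^\sigma$, use (9) and Hölder's inequality. Elsewhere, use $Q\le1$ and the decay of $F$. Every weighted norm of this term then decreases faster than any power of $|n|$.

By (2), $|\widehat{U^t\psi}|\le\mathcal Q\hat\psi\in\mathcal D$ for all $t$. This proves (b).

## V. Delocalization in space

The eigenvectors of $U_b$ describe extended waves in space. To obtain transport we must show that their group velocities do not vanish. Let $P$ denote multiplication by the first component of $P_y$.

**Lemma 5.** *For almost every $b$, every eigenprojection satisfies*

$$2\Pi_\lambda P\Pi_\lambda=v_\lambda\Pi_\lambda,\qquad v_\lambda\ne0 .\tag{10}$$

*If $Z$ is a Lebesgue-null subset of the unit circle, then for almost every $b$ no eigenvalue of $U_b$ lies in $Z$.*

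*Proof.* Fix typical values of the other components of $b$, and write $s=b_1$. The projection $\Pi(s,E)$ is the weak limit of $t^{-1}\sum_{0\le r<t}e^{-iEr}U_s^r$, so it is Borel. By the Lusin–Novikov theorem [22], a Borel set with countable sections is a countable union of Borel graphs. We apply this to the set of eigenphases.

By Lusin's theorem, up to a null set of $s$, it suffices to treat a graph $E(s)$ over a compact set $K$ on which $E(s)$ and $(1+|y|)^2\Pi(s)$ are continuous, the latter in Hilbert–Schmidt norm.

For $s$ and $s'=s+h$ in $K$, the identity $U_{s'}^{-1}U_s=e^{i(2hP+h^2)}$ gives

$$e^{-i[E(s')-E(s)]}\,\Pi(s')\Pi(s)=\Pi(s')\Pi(s)+2ih\,\Pi(s')P\Pi(s)+O(h^2)$$

in trace norm. Taking traces, we find, uniformly on $K$,

$$E(s')-E(s)=-v(s)h+o(h),\qquad v=2\operatorname{tr}(P\Pi)/\operatorname{tr}\Pi .\tag{11}$$

The operator identity then gives $2\Pi P\Pi=v\Pi$ at every nonisolated point of $K$. By (11), $E$ is locally bi-Lipschitz on $K\cap\{v\ne0\}$. Both assertions will thus follow if $v\ne0$ almost everywhere.

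Suppose the contrary. After shrinking $K$, we may assume that it has positive measure and that $v=0$ on it. We may also assume that the graph lies in a unit square, and that a fixed site $n$ belongs to $\mathcal S$ along the graph. We approximate the graph by algebraic arcs, show that their slopes tend to zero very fast, and contradict Lemma 1.

Apply Lemma 1 to the line $h\mapsto(s+h,E(s)+\tau h)$. Its hypotheses hold for every real $\tau$, and $\beta_n\ge\tau/2$ for large $\tau$. Letting $\tau\to\infty$, we obtain $\tilde E$ with $|\tilde E-E(s)|\le2\zeta_j$ and $J_j(n;s,\tilde E)\le1$. For large $j$, the polynomial $G_j(s,E)$ of (J4) has degree at most $N_j^C$. As a polynomial in $E$ it is nonzero and has a root within $2\zeta_j$ of $E(s)$.

Apart from finitely many values of $s$, the real roots of $G_j$ form at most $N_j^C$ analytic algebraic arcs. Let $\ell_j(s)$ be the slope of an arc nearest to $E(s)$. Derivatives and differences of such arcs are algebraic functions of polynomially bounded degree. Each is therefore constant or takes any value at most polynomially many times.

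In particular, if $F$ is the difference of an arc of level $j$ and an arc of level $j+1$, the change-of-variables formula gives

$$\int_{|F|\le4\zeta_j}|F'|\,ds\le N_{j+1}^C\,\zeta_j .$$

Summing over pairs of arcs, we see that $|\ell_{j+1}-\ell_j|>\zeta_j^{1/2}$ only on a subset of $K$ of measure at most $N_{j+1}^C\zeta_j^{1/2}$. These measures are summable. Hence, almost everywhere on $K$, the slopes have a limit $\ell$, and $|\ell_j-\ell|\le2\zeta_j^{1/2}$ for large $j$.

This limit vanishes almost everywhere. Otherwise $|\ell_j|\ge c_0>0$ for all large $j$ on a fixed subset of positive measure. The parts of the arcs where the slope has modulus at least $c_0$ form at most $N_j^C$ subarcs. By the pigeonhole principle, one of them approximates the graph at two points $s,s'\in K$ with $N_j^{-C}\le|s-s'|\le N_j^{-1}$. Then $|E(s)-E(s')|\ge c_0|s-s'|-4\zeta_j$, which contradicts (11) with $v=0$.

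So almost every $s\in K$ belongs, for all large $j$, to the set $K_j=\{s\in K:|\ell_j(s)|\le2\zeta_j^{1/2}\}$. The nearly horizontal parts of the arcs also form at most $N_j^C$ subarcs. Thus on $K_j$ the value $E(s)$ is within $C\zeta_j^{1/2}\le e^{-3N_{j-2}}$ of one of $N_j^C$ fixed numbers $E_*$. By (J3), $J_{j-2}(n;s,E_*)>1$.

Apply Lemma 1, at level $j-2$, on $C/\eta_{j-4}$ intervals covering each horizontal segment $E=E_*$. It gives

$$\operatorname{mes}K_j\le N_j^C\,\zeta_{j-2}/\eta_{j-4}\longrightarrow0 .$$

Hence $\operatorname{mes}K=0$, a contradiction. $\square$

We can now prove (c). By dominated convergence with the majorant $\mathcal Q\hat\psi$, formula (2) extends from powers of $U$ to all bounded Borel functions of $U$. For a null Borel set $Z$, part (a) and Lemma 5 give $\mathbf 1_Z(U_b)=0$ for almost every $b$. Thus $\mathbf 1_Z(U)\psi=0$ on a dense set of $\psi$, and the spectrum is purely absolutely continuous.

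It follows that $U^t\psi\to0$ weakly. By (b) this sequence is bounded in the Sobolev space $H^1$, so Rellich's theorem gives convergence to zero in $L^2$ on bounded regions. This proves (c).

For (d) we use the exact identity

$$U^{-t}x_1U^t=x_1+t\,\bar v_t,\qquad\bar v_t=\frac2t\sum_{r=0}^{t-1}U^{-r}p_1U^r .\tag{12}$$

For any integer $\tau$, (2) gives

$$\widehat{U^\tau\bar v_t\psi}(b)=2\sum_{\lambda,\lambda',y,n}\lambda^\tau\Big[\frac1t\sum_{r=0}^{t-1}(\lambda'/\lambda)^r\Big]\Pi_\lambda(0,y)\,P(y)\,\Pi_{\lambda'}(y,n)\,\hat\psi(b+wn).$$

The series is dominated, uniformly in $t$, by $2\mathcal Q(b_1\mathcal Q\hat\psi)\in L^2$. The bracket tends to $\delta_{\lambda\lambda'}$. By (10) and dominated convergence, $\bar v_t\psi$ converges in $L^2$ to a vector $\psi_\infty$, with

$$\widehat{U^\tau\psi_\infty}(b)=\sum_\lambda\lambda^\tau v_\lambda c_\lambda(b),\qquad c_\lambda(b)=\sum_n\Pi_\lambda(0,n)\,\hat\psi(b+wn).$$

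Suppose that $\psi_\infty=0$. Then for almost every $b$, all Fourier coefficients of the finite measure $\sum_\lambda v_\lambda c_\lambda\delta_\lambda$ vanish. Since $v_\lambda\ne0$, every $c_\lambda$ vanishes. This gives $\hat\psi=\sum_\lambda c_\lambda=0$, contrary to assumption.

Therefore $t^{-1}\|x_1U^t\psi\|\to\|\psi_\infty\|>0$. The argument of this section applies equally to each of the other coordinates. This proves (d) and completes the proof of the theorem.

## VI. Discussion

We have established the weak-kick phase of the quantum incommensurate standard map. The particle absorbs a bounded amount of energy, yet $\langle x^2\rangle$ grows as a positive constant times $t^2$. The probability of remaining in the initial space cells, followed numerically over finite times in Ref. [7], tends to zero on the infinite line. There is no localized or singular continuous component at any quasienergy. Part (a) also gives the localized side of the Anderson transition reported in Ref. [7] for three harmonics, and shows that this phase persists with any number of them.

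The theorem is perturbative and holds for almost all parameters. It does not certify a prescribed ratio such as the golden mean, and our threshold $k_*$ is far below the amplitudes used in simulations. For static lattice operators, localization at fixed Diophantine frequencies was obtained recently [23], and an analogue for the map (1) would be of interest. The transitions at larger amplitudes reported in Ref. [7] are not proved here.

Identity (12) does impose one restriction at every amplitude. A packet whose mean momentum stays above a positive constant moves ballistically. So if the change of mean momentum is bounded uniformly in time and in the initial momentum, sufficiently fast packets cannot be localized in space. Under that form of momentum localization, a spatially insulating regime can involve only part of the states.
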